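\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{propos}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\scl}{sc}
\DeclareMathOperator{\Var}{Var}

\title{Skew sets and the Erd\H os similarity problem\\ for nonlinear maps}
\author{Claude}
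\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that some Cantor set can be mapped into every set of positive measure by a bi-Lipschitz $C^1$ diffeomorphism, which answers a question of Feng, Lai and Xiong, and we determine exactly which subsets of $\RR^d$ have a bi-Lipschitz embedding into every set of positive measure. We also show that the Erd\H os similarity conjecture becomes false when affine maps are replaced by entire functions, which answers a question of Burgin and Yip.
\end{abstract}

\section{Introduction}

\subsection{Basic notions and historical background}

This paper deals with small sets of which every set of positive Lebesgue measure contains a copy. The ambient space is the real line, except in Section~\ref{sec:order}, where it is $\RR^d$. We write $|E|$ for the measure of $E$, $\#B$ for the size of a finite set $B$, and $\|x\|$ for the Euclidean norm. Sets of positive measure are understood to be measurable. When looking for a copy inside such a set, we may shrink and translate it, and so assume that it is a compact subset of $[0,1)^d$.

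A set $A \sub \RR$ is \emph{measure universal} if every set of positive measure contains a set $\lambda A + t$ with $\lambda \neq 0$. Finite sets are measure universal. The \emph{Erd\H os similarity conjecture} says that no infinite set is (see~\cite{Erdos}, and~\cite{JLM} for a survey). It holds for decreasing null sequences with $a_{n+1}/a_n \to 1$ (see~\cite{Eigen,Falconer}) and for sums of three infinite sets (see~\cite{Bourgain}). Recent preprints prove it for geometric sequences (see~\cite{OpenAI}) and, more generally, when $\liminf a_{n+1}/a_n > 0$ (see~\cite{JX}). It is open for sequences such as $2^{-2^n}$.

Larger classes of maps lead to variants of the problem. A map $f$ is \emph{$L$-bi-Lipschitz} if $\|x-y\|/L \leq \|f(x)-f(y)\| \leq L\|x-y\|$ for all $x,y \in \dom f$, and \emph{bi-Lipschitz} if this holds for some $L$.

\begin{defi}
A set $A \sub \RR^d$ is \emph{bi-Lipschitz measure universal} if for every $E \sub \RR^d$ of positive measure there is a bi-Lipschitz $f : \RR^d \to \RR^d$ with $f(A) \sub E$. It is \emph{weakly} bi-Lipschitz measure universal if for every such $E$ there is a bi-Lipschitz $f : A \to E$.
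\end{defi}

The first notion was introduced for $d=1$ by Feng, Lai and Xiong~\cite{FLX}, following a suggestion of Jin. They proved that lacunary sequences are universal in this sense, that decreasing null sequences with $a_{n+1}/a_n \to 1$ are not, and that a universal set can have infinitely many limit points. All their examples are countable. After their Theorem~1.4, they asked whether a sum of three infinite sets, or even a Cantor set, can be bi-Lipschitz measure universal.

The known results on Cantor sets are negative. Cantor sets of positive Newhouse thickness are not bi-Lipschitz measure universal (see~\cite{FLX}, based on~\cite{GLW}). For an arbitrary Cantor set $K$, Shmerkin and Yavicoli~\cite{SY} constructed a set $E$ of full measure such that $\{t : f(K)+t \sub E\}$ is null for every bi-Lipschitz $f$.

Burgin and Yip~\cite[Question~1.2]{BY} proposed two further variants. Given a decreasing null sequence, is there a set of positive measure which contains none of its images under nonconstant polynomials? Is there one which contains none of its images under nonconstant real analytic functions defined near $0$? They obtained positive answers for sequences with long, slowly decaying blocks.

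Our approach is taken from the work of Brendle and Wohofsky~\cite{BW} on translates of Marczewski null sets. A subtree of ${}^{<\omega}2$ is \emph{skew} if no two of its splitting nodes have the same level, a notion due to Blass~\cite{Blass}. In~\cite{BW}, perfect sets are thinned out to skew ones, in which no difference is repeated, so that a nontrivial translate of the set meets it in at most two points. We apply this idea to scales instead of differences. The irregularities of a set of positive measure are summable over the scales. If our pattern does not repeat any scale, then each irregularity has to be paid for only once.

A \emph{gap} of a compact set $K \sub \RR$ is a bounded component of $\RR \sem K$.

\begin{defi}
A nonempty compact null set $K \sub \RR$ is \emph{metrically skew} if there is an $N \geq 1$ such that, for each $r>0$, at most $N$ gaps of $K$ have length in $(r,2r]$.
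\end{defi}

\subsection{The main theorems}

Our first theorem is proved in Section~\ref{sec:C1}.

\begin{thm}\label{thm:C1}
Let $K \sub \RR$ be metrically skew, let $E \sub \RR$ have positive measure, and let $0<\eps \leq 1/2$. Then there are $\lambda>0$ and a $C^1$ map $f : \RR \to \RR$ with $|f'-\lambda| \leq \eps\lambda$ everywhere and $f(K) \sub E$.
\end{thm}

Together with Proposition~\ref{prop:dense} below, it answers the question of~\cite{FLX} for Cantor sets:

\begin{cor}
Every perfect set of reals contains a Cantor set which is bi-Lipschitz measure universal, even by means of $C^1$ diffeomorphisms.
\end{cor}

For sums of three infinite sets the answer is also positive, and easier (see Proposition~\ref{prop:sums}).

Two splitting nodes on one level of a tree, together with their meet, form a binary tree of height two which splits simultaneously. The metric version of this configuration, for arbitrary height, is as follows.

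\begin{defi}
A \emph{$k$-cube} is a family $(x_s : s \in {}^k2)$ in $\RR^d$ for which there are $r_0,\dots,r_{k-1}>0$ with $r_{i+1} \leq r_i/10$ such that
\[
r_i \leq \|x_s-x_t\| \leq 2r_i \quad \text{whenever $i$ is least with $s(i) \neq t(i)$.}
\]
For finite $B \sub \RR^d$, let $\scl(B)$ be the number of \emph{scales} of $B$, i.e., of values taken by $\lfloor \log_2 \|x-y\| \rfloor$ for distinct $x,y \in B$.
\end{defi}

Containing no $k$-cube can thus be viewed as skewness of finite order. In Section~\ref{sec:order} we show that this is exactly what universality requires. (Unbounded sets are trivially not universal.)

\begin{thm}\label{thm:char}
For bounded $A \sub \RR^d$, $d \geq 1$, the following are equivalent:
\begin{enumerate}[(a)]
\item\label{it:weak} $A$ is weakly bi-Lipschitz measure universal,
\item\label{it:cube} for some $k$, the set $A$ contains no $k$-cube,
\item\label{it:poly} for some $k$, every finite $B \sub A$ satisfies $\#B \leq (\scl(B)+1)^k$.
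\end{enumerate}
If $d \geq 2$, they are also equivalent to $A$ being bi-Lipschitz measure universal.
\end{thm}

In particular, thinness alone does not suffice. A set $\{\sum_n x(n)t_n : x \in {}^\omega 2\}$ contains $k$-cubes for all $k$, so it is not universal, however fast the positive numbers $t_n$ tend to $0$.

The last assertion of Theorem~\ref{thm:char} fails for $d=1$, where bi-Lipschitz maps of the whole space are monotone (see Proposition~\ref{prop:line}). So we leave the following open.

\begin{ques}
Is there a combinatorial description of the bi-Lipschitz measure universal subsets of $\RR$?
\end{ques}

In Section~\ref{sec:entire}, we give a negative answer to the analytic question of~\cite{BY}:

\begin{thm}\label{thm:entire}
Let $\beta>1$, and let $(a_n)_{n \geq 1}$ be a sequence in $(0,1)$ with $a_{n+1} \leq a_n^\beta$ for all $n$, e.g., $a_n = 2^{-2^n}$. For every $E \sub \RR$ of positive measure there is an entire function $f$ which restricts to a bi-Lipschitz diffeomorphism of $\RR$ and satisfies $f(a_n) \in E$ for all $n$.
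\end{thm}

Every decreasing null sequence has a subsequence of this kind. The proof uses one new coefficient for each $a_n$, so it decides neither the polynomial question of~\cite{BY} nor the original conjecture.

\subsection{Preliminary facts about skew sets}

If $p \sub {}^{<\omega}2$ is a skew perfect tree with set of branches $[p]$, then the Cantor set $\{\sum_n 2x(n)3^{-n-1} : x \in [p]\}$ is metrically skew. Indeed, its gaps correspond to the splitting nodes of $p$, and a node of level $n$ gives a gap with length in $[3^{-n-1},3^{-n}]$. The fusion argument which shows that skew trees are dense (see~\cite{Blass,BW}) also carries over:

\begin{propos}\label{prop:dense}
Every nonempty perfect set $P \sub \RR$ contains a metrically skew Cantor set.
\end{propos}

\begin{proof}
Enumerate ${}^{<\omega}2 = \{s_n : n \in \omega\}$ in order of increasing length. We choose compact intervals $I_s$ whose interiors meet $P$, starting with any such $I_\emptyset$. At step $n$, pick two points of $P$ in the interior of $I_{s_n}$ at a distance $d_n>0$, where $d_n \leq d_{n-1}/4$ if $n>0$. Let $I_{s_n{}^\frown 0}, I_{s_n{}^\frown 1} \sub I_{s_n}$ be centered at these points and have length at most $d_n/10$.

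Then $K := \bigcap_m \bigcup_{s \in {}^m2} I_s$ is a Cantor set contained in $P$. It is null because $\sum_s |I_s|<\infty$. Step $n$ accounts for exactly one gap, whose length lies between $0.9d_n$ and $1.1d_n$.
\end{proof}

\section{The $C^1$ result}\label{sec:C1}

In this section we prove Theorem~\ref{thm:C1}. The plan is to walk through $E$ from left to right, making one step of about the right length for each gap of $K$. If the steps preserve measure, the losses incurred at the individual steps simply add up (see Lemma~\ref{lem:reduction}). We then construct steps whose losses are summable over the scales (see Lemma~\ref{lem:shifts}).

Throughout, $E \sub [0,1)$ is compact and $|E|>0$.

\subsection{Reduction to shifts}

\begin{defi}
A \emph{$(g,\eta)$-shift} is a Borel map $T$ from a Borel subset of $E$ to $E$ such that $|T^{-1}(B)| \leq |B|$ for all Borel sets $B$, and $|T(x)-x-g| \leq \eta g$ for all $x \in \dom T$. Its \emph{defect} is $|E \sem \dom T|$.
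\end{defi}

\begin{lem}\label{lem:reduction}
Let $K \sub \RR$ be a nonempty compact null set, and let $\eta \leq 1/4$. For each gap $G$ of $K$, let $\eta_G \leq \eta$, and let $T_G$ be a $(|G|,\eta_G)$-shift. Assume that
\begin{enumerate}[(a)]
\item\label{it:defects} the sum of the defects of the $T_G$ is less than $|E|$,
\item\label{it:etas} for each $\eta'>0$, only finitely many $G$ satisfy $\eta_G>\eta'$.
\end{enumerate}
Then there is a $C^1$ map $f : \RR \to \RR$ with $|f'-1| \leq 2\eta$ and $f(K) \sub E$.
\end{lem}

\begin{proof}
Write the set of gaps as an increasing union of finite sets $\G_n$. Apply the maps $T_G$, $G \in \G_n$, one after the other, taking the gaps from left to right. Since preimages under shifts do not increase measure, \ref{it:defects} gives a point $x_n \in E$ at which the whole composition is defined. Let $\ell_n(G)$ be the distance by which the orbit of $x_n$ advances when $T_G$ is applied. Then $\ell_n(G)$ differs from $|G|$ by at most $\eta_G|G|$. Writing $G<a$ if $G$ lies to the left of $a$, we have
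\[
x_n + \sum_{G \in \G_n,\; G<a} \ell_n(G) \in E \quad \text{for all } a \in K.
\]
Pass to a subsequence along which $x_n$ converges to some $x$, and each $\ell_n(G)$ to some $\ell(G)$. As $E$ is closed, dominated convergence gives $x+\sum_{G<a}\ell(G) \in E$ for all $a \in K$.

Let $\varphi$ be zero outside the gaps. On a gap $G$, let it be the symmetric tent function which vanishes at the endpoints and has integral $\ell(G)-|G|$. Then $|\varphi| \leq 2\eta_G$ on $G$, so $\varphi$ is continuous by~\ref{it:etas}. Put $f(t) := x+\int_{\min K}^t (1+\varphi)$. Since $K$ is null, $f(a) = x+\sum_{G<a}\ell(G)$ for all $a \in K$.
\end{proof}

\subsection{Stopping intervals}

We use a stopping time construction of a kind which is standard in harmonic analysis. Dyadic intervals are half-open subintervals of $[0,1)$, and $\rho(Q) := |E \cap Q|/|Q|$.

Fix $0<\tau \leq 1/4$. The only \emph{stopping interval} of generation $0$ is $[0,1)$. The \emph{successors} of a stopping interval $Q$ are the maximal dyadic intervals $R \sub Q$ with
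\[
|\rho(R)-\rho(Q)| > \tau\rho(Q).
\]
They are stopping intervals of the next generation, and we write $\hat R = Q$. By maximality, the dyadic parent of $R$ has density at most $(1+\tau)\rho(Q)$. Hence
\begin{equation}\label{eq:three}
\rho(R) \leq 3\rho(\hat R).
\end{equation}
In the sums below, $R$ ranges over the stopping intervals other than $[0,1)$.

\begin{lem}\label{lem:packing}
$\sum_R \rho(\hat R)\,|R| < \infty$.
\end{lem}

\begin{proof}
Let $M_n : [0,1) \to [0,1]$ be equal to $\rho(Q)$ on each stopping interval $Q$ of generation $n$, and to the indicator function of $E$ elsewhere. Then $M_{n+1}=M_n$ outside these intervals, and $M_{n+1}$ has mean $\rho(Q)$ on each of them. The function $\psi(t) := t\log t-t+1$ is nonnegative, and it is at least some $c>0$ when $|t-1|>\tau$. If $Q$ has generation $n$ and $\rho(Q)>0$, then
\begin{align*}
\int_Q (M_{n+1}\log M_{n+1} - M_n\log M_n)
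&= \rho(Q)\int_Q \psi\bigl(M_{n+1}/\rho(Q)\bigr) \\
&\geq c\,\rho(Q)\sum_{\hat R=Q}|R|.
\end{align*}
If $\rho(Q)=0$, the first and the last expression both vanish. Now sum over $Q$ and $n$, and use $-1 \leq \int M_n\log M_n \leq 0$.
\end{proof}

\subsection{Shifts with summable defects}

\begin{lem}\label{lem:shifts}
For each $0<\eta \leq 1$ there are numbers $\delta_j(\eta)$, $j \in \omega$, with finite sum, such that for every $g \in (2^{-j-1},2^{-j}]$ there is a $(g,\eta)$-shift of defect at most $\delta_j(\eta)$.
\end{lem}

\begin{proof}
Use the stopping intervals for $\tau := \eta/4$, and fix $p \in \omega$ with $2^{1-p} \leq \tau$. Given $j$ and $g$, put $\ell := 2^{-j-p}$, so that $\ell \leq \tau g$. Call a stopping interval \emph{long} if its length is at least $\ell$. The endpoints of the long stopping intervals cut $[0,1)$ into finitely many half-open intervals $I$. Let $Q_I$ be the smallest long stopping interval containing $I$, and put $c_I := \rho(Q_I)$.

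A dyadic interval $D \sub I$ of length $\ell$ satisfies $|\rho(D)-c_I| \leq \tau c_I$. Otherwise it would lie in a long successor of $Q_I$, and that successor would contain $I$. So, for $x<y$ in $I$,
\begin{equation}\label{eq:flat}
(1-\tau)c_I(y-x-2\ell) \leq |E \cap [x,y]| \leq (1+\tau)c_I(y-x+2\ell).
\end{equation}

Let $\Phi(x) := |E \cap [0,x]|$, and let $E_0$ consist of those $x \in E$ with $\Phi(x')>\Phi(x)$ for all $x'>x$. Then $E \sem E_0$ is null, and for each $I=[u,v)$, the map $\Phi$ is an increasing measure preserving bijection from $E_0 \cap I$ onto $[\Phi(u),\Phi(v))$. If $x \in E_0 \cap I$ and $\Phi(x)+c_Ig<\Phi(v)$, let $T(x)$ be the point of $E_0 \cap I$ with
\[
\Phi(T(x)) = \Phi(x)+c_Ig.
\]
(If $c_I=0$, there is no such $x$.) The map $T$ is injective and preserves measure. By~\eqref{eq:flat}, $|T(x)-x-g| \leq 2\tau g+2\ell \leq \eta g$. Thus $T$ is a $(g,\eta)$-shift of defect at most $g\sum_I c_I$.

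The left endpoint of $I$ is either the left endpoint of $Q_I$ or the right endpoint of a long successor of $Q_I$. Distinct $I$ have distinct left endpoints, so~\eqref{eq:three} shows that the defect is at most
\[
\delta_j(\eta) := 2^{-j}\Bigl(1+4\sum_{|R| \geq 2^{-j-p}} \rho(\hat R)\Bigr).
\]
Finally, $\sum_j \delta_j(\eta) \leq 2+2^{p+3}\sum_R \rho(\hat R)|R|$, which is finite by Lemma~\ref{lem:packing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C1}]
Let $N$ witness that $K$ is metrically skew, and let $\eta := \eps/2$. Choose $j_1<j_2<\dots$ such that
\[
\sum_{j \geq j_m} \delta_j(\eta/m) < 2^{-m}|E|/N,
\]
and choose $\lambda>0$ such that $\lambda K$ has diameter at most $2^{-j_1}$. If $G$ is a gap of $\lambda K$ with $|G| \in (2^{-j-1},2^{-j}]$ and $j_m \leq j<j_{m+1}$, let $\eta_G := \eta/m$, and take $T_G$ from Lemma~\ref{lem:shifts}. By skewness, each $j$ is used by at most $N$ gaps. Hence both assumptions of Lemma~\ref{lem:reduction} hold for $\lambda K$. If $f$ is the resulting map, then $t \mapsto f(\lambda t)$ is as required.
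\end{proof}

\subsection{Sums of three sequences}

The other part of the question of~\cite{FLX} is settled by iterating the gluing idea behind their Theorem~1.4.

\begin{propos}\label{prop:sums}
Let $A_i := \{4^{-3n-i} : n \in \omega\}$. Then $A_1+A_2+A_3$ is bi-Lipschitz measure universal.
\end{propos}

\begin{proof}
Let $S_0 := \{0\}$ and $S_{m+1} := \{0\} \cup \bigcup_{n \geq 1} 4^{-n}(1+S_m)$. These are compact subsets of $[0,1/3]$, and $A_1+A_2+A_3 \sub S_3$. We find $\eps_m>0$ and $L_m$ such that for every measurable $V \sub [0,1]$ with $|V| \leq \eps_m$ there is an increasing $L_m$-bi-Lipschitz map $S_m \to [0,1] \sem V$. This suffices, by the Lebesgue density theorem and linear interpolation on the gaps.

The case $m=0$ is trivial. If $\eps_{m+1}$ is small enough and $|V| \leq \eps_{m+1}$, the Hardy--Littlewood maximal inequality gives an $x \in [0,1/2] \sem V$ with $|V \cap [x,x+r]| \leq \eps_m r/2$ for all $r>0$. Send $0$ to $x$. Use the rescaled induction hypothesis to send $4^{-n}(1+S_m)$ into $[x+4^{-n},x+2\cdot 4^{-n}] \sem V$. The resulting map is increasing. The distance from a point of the $n$-th piece to $0$, or to a point of a later piece, lies in $[4^{-n}/2,2\cdot 4^{-n}]$, and so does the distance between the images. So we can take $L_{m+1} := \max(L_m,4)$.
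\end{proof}

\section{Skewness of finite order in arbitrary dimension}\label{sec:order}

We turn to Theorem~\ref{thm:char}. The implications \ref{it:weak}$\Rightarrow$\ref{it:cube}$\Rightarrow$\ref{it:poly} are short. For the main implication \ref{it:poly}$\Rightarrow$\ref{it:weak}, we represent $A$ by a tree of boxes. If this tree cannot be placed in $E$, the reasons for the failure form a branching process which dies out at almost every point of $E$. Condition~\ref{it:poly} will show that the process rarely dies out.

\subsection{Cubes}

As in~\cite{Eigen,Falconer}, the set avoiding $A$ is assembled from periodic sets.

\begin{lem}\label{lem:avoid}
If a bounded set $A \sub \RR^d$ contains $k$-cubes for all $k$, then it is not weakly bi-Lipschitz measure universal.
\end{lem}

\begin{proof}
Fix an integer $L \geq 1$, and $p \in \omega$ with $2^p>8L^2\sqrt d$. For $r>0$, let $m(r)$ be the integer with $4Lr \leq 2^{-m(r)}<8Lr$, and put
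\[
W(r) := 2^{-m(r)}\bigl(\ZZ^d+[0,2^{-p})^d\bigr).
\]
No two points of $W(r)$ have their distance in $[r/L,2Lr]$.

Choose $n$ with $(1-2^{-pd})^n<2^{-L-1}$. By fixing all but $n$ suitable coordinates in a large cube, we find an $n$-cube $(x_s)$ in $A$ whose scales satisfy $m(r_0) \geq 0$ and $m(r_{i+1}) \geq m(r_i)+p$. The sets $W(r_i)$ then depend on disjoint blocks of binary digits. So $U_L := [0,1)^d \sem \bigcup_{i<n}W(r_i)$ has measure $(1-2^{-pd})^n$.

Let $f : A \to [0,1)^d$ be $L$-bi-Lipschitz. We choose $s \in {}^n2$ digit by digit. Given $s \rest i$, at most one of the two sets $\{f(x_t) : t \supseteq (s \rest i)^\frown e\}$, $e \in 2$, meets $W(r_i)$. Let $s(i)$ select one which does not. In the end $f(x_s) \in U_L$. So $A$ has no bi-Lipschitz map into $[0,1)^d \sem \bigcup_L U_L$, a set of measure at least $1/2$.
\end{proof}

The next argument is modelled on Szemer\'edi's cube lemma. For related statements about trees, see~\cite{FW,PST}.

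\begin{lem}\label{lem:count}
Let $B \sub \RR^d$ be finite with $n := \scl(B) \geq 1$. If $\#B \geq (2\cdot 61^d n)^k$, then $B$ contains a $k$-cube.
\end{lem}

\begin{proof}
We construct $B = B_k \supseteq \dots \supseteq B_0$ with $\#B_i \geq (2\cdot 61^dn)^i$. Given $B_{i+1}$, let $\pi_i(x)$ be a nearest neighbor of $x$ within $B_{i+1}$. For some $t_i>0$, a proportion of at least $1/(2n)$ of the points $x \in B_{i+1}$ satisfy
\[
t_i \leq \|\pi_i(x)-x\| < \sqrt2\,t_i.
\]
These points are $t_i$-separated. Let $B_i$ be a maximal $30t_i$-separated subset of them. By comparing volumes, it retains a proportion of at least $61^{-d}$. For $i+1<k$, the separation of $B_{i+1}$ gives $\sqrt2\,t_i>30t_{i+1}$, and so $t_i>21t_{i+1}$.

Pick $x_\emptyset \in B_0$. For $s \in {}^i2$, let $x_{s^\frown 0} := x_s$ and $x_{s^\frown 1} := \pi_i(x_s)$; both belong to $B_{i+1}$. The moves after step $i$ displace a point by at most $\sqrt2\,t_i/20<0.08t_i$ in total. So $(x_s : s \in {}^k2)$ is a $k$-cube with $r_i := 0.8t_i$.
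\end{proof}

Since $2\cdot 61^dn \leq (n+1)^{6d+2}$, this proves \ref{it:cube}$\Rightarrow$\ref{it:poly}.

\subsection{The tree of boxes}

Until the end of the proof of Theorem~\ref{thm:char}, let $A \neq \emptyset$ satisfy~\ref{it:poly} with exponent $k \geq 1$, and let $E \sub [0,1)^d$ be compact with $|E|>0$. After scaling by a power of $2$ and translating, $A \sub [1,2]^d$. Let $\delta := |E|/4$. For an integer $b \geq 2$, put
\begin{align*}
\sigma &:= \lceil \log_2(b^2\sqrt d) \rceil+1, & \Delta &:= 2^d(\sigma+1)^k, \\
\theta &:= \frac{2\cdot 7^d\Delta}{b^d}, & \Gamma &:= \sum_{n \geq 1}\Bigl(\frac{k\log_2(\sigma n+1)}{n}\Bigr)^2.
\end{align*}
Both $\Delta$ and $\Gamma$ grow at most like a power of $\log b$. So we can fix $b$ with
\begin{equation}\label{eq:b}
3\Delta \leq b, \qquad \theta \leq 1/2, \qquad 64\,\theta\,\Gamma \leq \delta.
\end{equation}

A \emph{box} is a product of $d$ nondegenerate compact intervals. A \emph{cell} of level $j$ is a box $b^{-j}(z+[0,1]^d)$ with $z \in \ZZ^d$. Its \emph{subcells} are the $b^d$ cells of level $j+1$ inside it. For a cell $C$, we write $3C$ for the concentric cube with three times the side length.

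\begin{lem}\label{lem:boxes}
There are finite families $\T_j$, $j \in \omega$, each consisting of pairwise disjoint boxes, such that $\T_0 = \{[0,3]^d\}$ and
\begin{enumerate}[(i)]
\item each box of $\T_j$ meets $A$, has its vertices in $b^{-j}\ZZ^d$, and has sides of length at most $b^{1-j}$,
\item each point of $A$ lies in a box of $\T_j$, at distance at least $b^{-j}$ from its boundary,
\item each box of $\T_{j+1}$ lies in the interior of some $Q \in \T_j$ (it is a \emph{child} of $Q$), and each box has between $1$ and $\Delta$ children.
\end{enumerate}
\end{lem}

\begin{proof}
Given $Q \in \T_j$, consider the cells of level $j+1$ which meet $A \cap Q$, and pick a point of $A \cap Q$ in each. Sort the cells into $2^d$ classes by the parities of the coordinates of $z$. Within a class, the distances between the chosen points lie in $[b^{-j-1},\sqrt d\,b^{1-j}]$, so they have at most $\sigma$ scales. By~\ref{it:poly}, there are at most $\Delta$ cells altogether.

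Project the union of the tripled cells to each coordinate axis. Each projection has measure at most $3\Delta b^{-j-1} \leq b^{-j}$. It lies within distance $2b^{-j-1}<b^{-j}$ of the projection of $A \cap Q$, hence in the interior of the projection of $Q$. Let the children of $Q$ be those products of components of the $d$ projections which meet $A \cap Q$. Every tripled cell lies in a child, and every child contains a tripled cell. This gives (i)--(iii).
\end{proof}

Two points $x,y \in A$ \emph{part at level $j$} if they lie in different children of a box of $\T_j$. Any two distinct points of $A$ part at some level $j$, and then
\begin{equation}\label{eq:part}
b^{-j-1} \leq \|x-y\| \leq \sqrt d\,b^{1-j}.
\end{equation}

The following lemma replaces ``one splitting node on each level''. It says that, for any distribution of mass, only few levels split much of it.

\begin{lem}\label{lem:square}
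Let $Z : \T_h \to [0,\infty)$ have total mass $z$, and extend $Z$ to the boxes of smaller level by summing over children. Suppose that some boxes $Q$ of level less than $h$ are called \emph{forks}, each with two distinct designated children $Q',Q''$. Let $m(Q) := \min(Z(Q'),Z(Q''))$, and let $m_j$ be the sum of $m(Q)$ over the forks in $\T_j$. Then
\[
\sum_{j<h} m_j^2 \leq \Gamma z^2.
\]
\end{lem}

\begin{proof}
Fix a set $J$ of $n \geq 1$ levels below $h$. Let $N(Q)$ be the largest size of a subset of $A \cap Q$ in which any two points part at a level in $J$. By~\eqref{eq:part}, such a set has at most $\sigma n$ scales, so $1 \leq N(Q) \leq (\sigma n+1)^k$. Let $M(Q)$ be the sum of $m(R)$ over the forks $R \sub Q$ whose level is in $J$. We show by downward induction on the level of $Q$ that
\[
M(Q) \leq Z(Q)\log_2 N(Q).
\]
This is clear at level $h$. Each child $R$ of $Q$ has $N(R) \leq N(Q)$, which gives the induction step unless $Q$ is a fork with level in $J$. In that case, $N(Q) \geq N(Q')+N(Q'')$, so we may assume $N(Q') \leq N(Q)/2$. Summing over the children $R$ of $Q$, we get
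\[
M(Q) \leq m(Q)+\sum_R Z(R)\log_2 N(R) \leq m(Q)-Z(Q')+Z(Q)\log_2N(Q),
\]
and $m(Q) \leq Z(Q')$ completes the step.

At the root, we obtain $\sum_{j \in J}m_j \leq zk\log_2(\sigma n+1)$. So the $n$-th largest of the $m_j$ is at most $zk\log_2(\sigma n+1)/n$. Now square and sum over $n$.
\end{proof}

\subsection{Placing the boxes}

Fix $h \in \omega$. For $Q \in \T_j$ with $j \leq h$ and a cell $C$ of level $j$, we define by downward recursion when $Q$ \emph{fits} into $C$. For $j=h$, it means that $C \cap E \neq \emptyset$. For $j<h$, it means that the children $R$ of $Q$ fit into subcells $C_R$ of $C$ for which the cubes $3C_R$ are pairwise disjoint.

\begin{lem}\label{lem:cases}
Suppose that $j<h$ and that $Q \in \T_j$ does not fit into $C$. Then one of the following holds:
\begin{enumerate}[(A)]
\item\label{case:one} some child of $Q$ fits into no subcell of $C$,
\item\label{case:two} there are distinct children $Q',Q''$ of $Q$ and exactly $\theta b^d$ \emph{exceptional} subcells of $C$ such that neither $Q'$ nor $Q''$ fits into any other subcell.
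\end{enumerate}
\end{lem}

\begin{proof}
Call a child \emph{rare} if it fits into at most $7^d\Delta$ subcells. Two rare children give~\ref{case:two}, after adding exceptional subcells if necessary. Suppose that at most one child is rare and that~\ref{case:one} fails. Place the rare child first, if there is one, and then the others one at a time. Each child already placed rules out at most $7^d$ subcells, so this never gets stuck. Thus $Q$ fits into $C$, a contradiction.
\end{proof}

The second moment method is a classical tool for proving that a branching process survives (see, e.g.,~\cite{Lyons}). In our process, however, different branches may die together, and Lemma~\ref{lem:square} has to take the place of independence.

\begin{lem}\label{lem:fit}
For every $h$, the root $[0,3]^d$ fits into $[0,1]^d$.
\end{lem}

\begin{proof}
For each pair $(Q,C)$ as in Lemma~\ref{lem:cases}, fix one of the two cases, together with its witnesses. Whenever $Q$ does not fit into $C$, we define a function $W_{Q,C} \geq 0$ on $C$, ignoring the null set of cell boundaries. At level $h$, let $W_{Q,C} := 1$. In case~\ref{case:one}, witnessed by the child $R$, let $W_{Q,C} := W_{R,D}$ on each subcell $D$. In case~\ref{case:two}, let $W_{Q,C} := 0$ on the exceptional subcells, and
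\[
W_{Q,C} := \frac{W_{Q',D}+W_{Q'',D}}{2(1-\theta)}
\]
on each other subcell $D$. By induction, $W_{Q,C}$ has mean $1$ on $C$ and vanishes almost everywhere on $E \cap C$.

\begin{claim}
With respect to the uniform distribution on $C$, we have $\Var W_{Q,C} \leq \delta$.
\end{claim}

\begin{proof}
We use downward induction on the level $i$ of $Q$, the case $i=h$ being trivial. Write $W := W_{Q,C}$. Let $x \in C$ be random, let $C_j$ be the cell of level $j$ containing $x$, and let $\EE_j$ be the conditional expectation given $C_j$.

Unfolding the recursion gives random weights on the boxes of levels $i,\dots,h$. We start with $w(Q) := 1$. A box $R \in \T_j$ of positive weight will never fit into $C_j$. If $j<h$ and $(R,C_j)$ falls under case~\ref{case:one}, then $R$ passes its weight to the witnessing child. If it falls under case~\ref{case:two}, we call $R$ a fork, and both $R'$ and $R''$ receive the weight $w(R)/(2(1-\theta))$, provided that $C_{j+1}$ is not exceptional for $(R,C_j)$. All other weights are $0$. The weights and forks of level $j$ are determined by $C_j$. Let $w_j$ be the total weight of these forks.

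Let $Z$ be the restriction of $w$ to $\T_h$, and use the notation of Lemma~\ref{lem:square}. For $R \in \T_j$ of positive weight, $Z(R) = w(R)W_{R,C_j}(x)$. In particular, the total mass of $Z$ is $W$, and $\EE_jW = \sum_{R \in \T_j}w(R)$. Therefore
\[
\EE_{j+1}W-\EE_jW = \sum_{R \in \T_j \text{ a fork}} w(R)\,\xi_R,
\]
where, given $C_j$, each $\xi_R$ equals $-1$ with probability $\theta$, and $\theta/(1-\theta)$ otherwise. We have $\EE_j\xi_R^2 = \theta/(1-\theta) \leq 2\theta$. Minkowski's inequality and the orthogonality of martingale differences give
\begin{equation}\label{eq:var}
\Var W \leq 2\theta \sum_{i \leq j<h} \EE\, w_j^2.
\end{equation}

Next we compare $w_j$ with $m_j$. Let $R \in \T_j$ be a fork, and let $D$ be a subcell of $C_j$ which is not exceptional for it. By the induction hypothesis, $W' := W_{R',D}$ and $W'' := W_{R'',D}$ have variance at most $1/4$. So the mean of $(1-W')_+$ on $D$, which is half the mean of $|1-W'|$, is at most $1/4$. The same holds for $W''$. Since
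\[
\min(W',W'') \geq 1-(1-W')_+-(1-W'')_+,
\]
the minimum has mean at least $1/2$ on $D$. Consequently,
\[
\EE_j\, m(R) \geq (1-\theta)\cdot\frac{w(R)}{2(1-\theta)}\cdot\frac12 = \frac{w(R)}{4}.
\]
Thus $w_j \leq 4\,\EE_jm_j$, and $\EE w_j^2 \leq 16\,\EE m_j^2$ by Jensen's inequality. We insert this into~\eqref{eq:var}, apply Lemma~\ref{lem:square} for each $x$, and use~\eqref{eq:b}:
\[
\Var W \leq 32\,\theta\,\Gamma\,\EE W^2 \leq \frac{\delta}{2}\,(1+\Var W).
\]
As $W$ is bounded and $\delta \leq 1$, this yields $\Var W \leq \delta$.
\end{proof}

If the root did not fit into $[0,1]^d$, the corresponding function would have mean $1$ and vanish almost everywhere on $E$. Its variance would be at least $|E|>\delta$, contradicting the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
In view of Lemmas~\ref{lem:avoid} and~\ref{lem:count}, it remains to map $A$ into $E$. By Lemma~\ref{lem:fit} and K\"onig's lemma, we can assign to every $Q \in \T_j$, $j \in \omega$, a cell $C_Q$ of level $j$ which meets $E$, in such a way that the children of $Q$ receive subcells of $C_Q$ with pairwise disjoint triples.

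For $a \in A$, let $f(a)$ be the unique point of $\bigcap_{Q \ni a}C_Q$. It belongs to $E$, since $E$ is closed. If $x$ and $y$ part at level $j$, then $b^{-j-1} \leq \|f(x)-f(y)\| \leq \sqrt d\,b^{-j}$. By~\eqref{eq:part}, $f$ is bi-Lipschitz, which proves~\ref{it:weak}.

Now let $d \geq 2$; we extend $f$ to $\RR^d$. Let $\alpha_Q$ be the affine map from $Q$ onto $3C_Q$ whose linear part is a positive diagonal matrix. Its diagonal entries lie in $[3/b,3]$. As $R$ runs through the children of $Q$, the boxes $\alpha_Q^{-1}(3C_R)$ are pairwise disjoint and lie in the interior of $Q$.

There is a smooth diffeomorphism $\psi_Q$ of $\RR^d$, supported in the interior of $Q$, which agrees with $\alpha_Q^{-1}\alpha_R$ on each child $R$. To obtain it, shrink the children to tiny boxes around their centers, translate these to the centers of the target boxes, and expand them. They can be kept disjoint and inside $Q$ throughout, because for $d \geq 2$ the space of tuples of distinct points in the interior of $Q$ is connected. Extend the velocity field of this motion by means of cut-off functions, and integrate it.

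Up to translation and scaling by powers of $b$, only finitely many configurations of a box, its children and their targets occur. So we can choose the $\psi_Q$ such that their derivatives, and the inverses of their derivatives, are bounded independently of $Q$.

Let $f_0 := \alpha_{[0,3]^d}$. Let $f_{j+1}$ be $f_j \circ \psi_Q$ on each $Q \in \T_j$, and $f_j$ elsewhere. By induction, $f_j$ is a diffeomorphism of $\RR^d$ which equals $\alpha_Q$ on each $Q \in \T_j$. Hence $f_{j+1} = \alpha_Q\psi_Q$ on $Q$, and so the $f_j$ are $L$-bi-Lipschitz for a single $L$. For $l \geq j$, the map $f_l$ equals $f_j$ outside $\bigcup\T_j$ and sends each $Q \in \T_j$ onto $3C_Q$. So the $f_j$ converge to a bi-Lipschitz map of $\RR^d$ which extends $f$.
\end{proof}

\subsection{The case of the line}

The assumption $d \geq 2$ was really needed:

\begin{propos}\label{prop:line}
There is a bounded set $A \sub \RR$ which contains no $3$-cube and is not bi-Lipschitz measure universal.
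\end{propos}

\begin{proof}
Call a nonempty finite set $S \sub \RR$ \emph{very skew} if the lengths of any two of its gaps differ by a factor of at least $100$. Then the length of an interval with endpoints in $S$ is within $2\%$ of that of its longest gap. We build $A$ from $\{0\}$ in $\omega$ steps. At step $i$, we choose a very skew subset $S^i$ of the current set and add $S^i+t_i$, where $t_i>0$, and $t_i \leq t_{i-1}/1000$ for $i>0$.

No set obtained in this way contains a $3$-cube. Indeed, each point has the form $\sum_{i \in F}t_i$, and for $i \in F$, the partial sum over the indices below $i$ lies in $S^i$. The distance between two points is within $1\%$ of $t_i$, where $i$ is the first index at which they differ. So the three scales of a $3$-cube correspond to indices $i_0<i_1<i_2$. Truncating its points below $i_2$ gives four points of $S^{i_2}$. They bound two disjoint intervals with lengths within $1\%$ of $t_{i_1}$, which is impossible in a very skew set.

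\begin{claim}
Let $L \geq 1$, $n \in \omega$, $\eps>0$, and let $S$ be a very skew subset of the current set with $m$ points. There are finitely many further steps, leading to a set $A'$, and a periodic Borel set $U$ with period at most $\eps$ and density at most
\[
\eps+\prod_{i=m}^{m+n-1}\frac{iL^2}{iL^2+1},
\]
such that the following holds: for every increasing $L$-bi-Lipschitz $f : \RR \to \RR$ and every $s \in S$, there is an $a \in A'$ with $|a-s| \leq \eps$ and $f(a) \in U$.
\end{claim}

\begin{proof}
We use induction on $n$. For $n=0$, take $U := \RR$. For $n>0$, let $S = \{s_1<\dots<s_m\}$. Make a step which adds $S+r$, with $r$ so small that $\ell := r/L+mLr \leq \eps/2$. For $1 \leq i \leq m$, the set
\[
S_i := \{s_1,\dots,s_i,\,s_i+r,\dots,s_m+r\}
\]
has the gap lengths of $S$ and one further gap of length $r$, so it is very skew. Apply the induction hypothesis to $S_1,\dots,S_m$ in turn, with a small $\eps' \leq \eps/2$, to get $U_1,\dots,U_m$. Cut $[r/L,\ell)$ into consecutive half-open intervals $I_1,\dots,I_m$ of length $Lr$. Let $I_i'$ be the closed $L\eps'$-neighborhood of $I_i$, and put
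\[
U := \ell\ZZ+\bigcup_i (U_i \cap I_i').
\]
Since $mLr/\ell = mL^2/(mL^2+1)$, the density is as required if $\eps'$ is small enough.

Given $f$ and $s_j$, we may assume by periodicity that $f(s_j) \in [0,\ell)$. Either $f(s_j) \in I_i$ for some $i \geq j$, or $f(s_j)$ lies to the left of $I_j$, in which case $f(s_j+r) \in I_i$ for some $i \leq j$. In both cases, some point of $S_i$ within distance $r$ of $s_j$ is mapped into $I_i$. A point of $A'$ within distance $\eps'$ of it is then mapped into $U_i \cap I_i'$.
\end{proof}

The product tends to $0$ as $n \to \infty$. So we can apply the claim with $S=\{0\}$ for $L=1,2,\dots$ in turn, obtaining sets $U^L$ with $|U^L \cap [0,1]|<2^{-L-2}$. Let $A$ be the resulting set, and let $E := [0,1] \sem \bigcup_L (U^L \cup (1-U^L))$, so that $|E| \geq 1/2$. If $f : \RR \to \RR$ is bi-Lipschitz, then $f$ or $1-f$ is increasing, and therefore $f(A) \not\sub E$.
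\end{proof}

\section{Universal sequences for entire functions}\label{sec:entire}

Finally, we prove Theorem~\ref{thm:entire}. We correct the values $f(a_n)$ one at a time, as in Newton interpolation. To obtain an entire function, the $n$-th correction must be tiny, of size about $a_n^\gamma$. It can only be obstructed by holes of $E$ at the scales between $a_n^\gamma$ and $a_n$. Here skewness takes the form that these ranges of scales have bounded overlap.

\begin{lem}\label{lem:newton}
There are constants $\gamma>1$ and $C$, and entire functions $\varphi_n$ which are real on $\RR$, such that
\begin{enumerate}[(a)]
\item\label{it:nodes} $\varphi_n(0)=0$, $\varphi_n(a_j)=0$ for $j<n$, and $\varphi_n(a_n)=1$,
\item\label{it:later} $0 \leq \varphi_n(a_m) \leq Ca_m/a_n$ for $m>n$,
\item\label{it:conv} $\sum_n a_n^\gamma|\varphi_n|$ converges locally uniformly, and $\sum_n a_n^\gamma \sup_\RR|\varphi_n'|<\infty$.
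\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma := 1+\beta/(\beta-1)$ and
\[
\varphi_n(z) := e^{a_n^2-z^2}\,\frac{z}{a_n}\prod_{j<n}\frac{a_j-z}{a_j-a_n}.
\]
Then~\ref{it:nodes} is clear. We have $\prod_{j<n}(1-a_n/a_j) \geq c := \prod_j(1-a_j^{\beta-1})>0$, which gives~\ref{it:later} with $C := e/c$. From $a_j \geq a_n^{\beta^{j-n}}$ for $j \leq n$, we get $a_1\cdots a_n \geq a_n^{\gamma-1}$. Hence
\[
a_n^\gamma|\varphi_n(z)| \leq Ca_n(1+|z|)^n|e^{-z^2}| \leq Ca_n\,n!\,e^{1+|z|}|e^{-z^2}|.
\]
The function $e^{1+|z|}|e^{-z^2}|$ is bounded on each horizontal strip, and $\sum_n a_n n!<\infty$. So~\ref{it:conv} follows, using Cauchy's estimate for the derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
Let $E \sub [0,1)$ be compact with $|E|>0$. Let $\pi(y)$ be the point of $E$ nearest to $y$, the left one in case of a tie. The map $\pi$ is nondecreasing. The numbers $v_n := 4Cna_n/a_{n-1}$ have a finite sum. Fix $N$ with $\beta^N>\gamma$, and choose $n_0 \geq 2$ so large that $2a_{n+N} \leq a_n^\gamma$ for all $n \geq n_0$, and
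\begin{gather}
\sum_{n \geq n_0}a_n^\gamma\sup\nolimits_\RR|\varphi_n'| \leq 1/2, \label{eq:deriv}\\
10\sum_{n \geq n_0}v_n+2N\,\bigl|\{y : 0<\dist(y,E) \leq 2a_{n_0}\}\bigr| < |E|/2. \label{eq:loss}
\end{gather}
By the continuity of translations in $L^1$, there is a $\lambda \in (0,1]$ such that
\[
X_{n_0-1} := \{x \in E : x+\lambda a_n \in E \text{ for all } n<n_0\}
\]
has measure at least $|E|/2$. For $n \geq n_0$, let
\[
D_n := \{y : \lambda a_n^\gamma<\dist(y,E) \leq 2\lambda a_n\}.
\]
These sets are contained in the set which appears in~\eqref{eq:loss}, and no point belongs to more than $N$ of them.

By recursion on $n \geq n_0$, we define on $X_{n-1}$ the Borel functions
\[
p_n(x) := x+\lambda a_n+\sum_{n_0 \leq j<n}c_j(x)\varphi_j(a_n), \qquad c_n := \pi \circ p_n-p_n,
\]
and we find a Borel set $X_n \sub X_{n-1}$ such that
\begin{enumerate}[(i)]
\item $p_n$ is increasing on $X_n$,
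\item $|c_n| \leq \lambda a_n^\gamma$ on $X_n$,
\item $|X_{n-1} \sem X_n| \leq 10v_n+2|D_n|$.
\end{enumerate}

Suppose this has been done below $n$. Since $\varphi_j(0)=0$, (ii) and~\eqref{eq:deriv} show that
\begin{equation}\label{eq:near}
0<p_n(x)-x \leq 2\lambda a_n \quad \text{for } x \in X_{n-1},
\end{equation}
and the same was true at the earlier stages. The function
\[
H := \sum_{n_0 \leq j<n}\varphi_j(a_n)\,(p_j+\pi \circ p_j)
\]
is nondecreasing on $X_{n-1}$ by~(i). It takes values in $[0,v_n]$ by Lemma~\ref{lem:newton}\ref{it:later}. For $x<x'$ in $X_{n-1}$, we have
\[
p_n(x')-p_n(x) \geq (x'-x)-(H(x')-H(x)).
\]
Let $Y$ be the union of all intervals $[x,x']$ with $x<x'$ in $X_{n-1}$ and $H(x')-H(x)>(x'-x)/2$. As a union of nondegenerate intervals, $Y$ is Borel. A disjoint family of these intervals has total length at most $2v_n$, so $|Y| \leq 10v_n$ by the Vitali covering lemma.

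On $X_{n-1} \sem Y$, the function $p_n$ is increasing and has a $2$-Lipschitz inverse. Hence
\[
X_n := \{x \in X_{n-1} \sem Y : p_n(x) \notin D_n\}
\]
satisfies (i) and~(iii). For $x \in X_n \sub E$, \eqref{eq:near} gives $\dist(p_n(x),E) \leq 2\lambda a_n$. Since $p_n(x) \notin D_n$, this distance is at most $\lambda a_n^\gamma$, which is~(ii).

By (iii) and~\eqref{eq:loss}, there is an $x \in \bigcap_n X_n$. Define
\[
f(z) := x+\lambda z+\sum_{n \geq n_0}c_n(x)\varphi_n(z).
\]
By (ii) and Lemma~\ref{lem:newton}\ref{it:conv}, $f$ is entire. It is real on $\RR$, where $\lambda/2 \leq f' \leq 3\lambda/2$ by~\eqref{eq:deriv}. By Lemma~\ref{lem:newton}\ref{it:nodes}, we have $f(a_n) = x+\lambda a_n \in E$ for $n<n_0$, and $f(a_n) = p_n(x)+c_n(x) = \pi(p_n(x)) \in E$ for $n \geq n_0$.
\end{proof}

\end{document}
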